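\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rp}{\mathbb{R}^+}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\inv}{^{-1}}
\newcommand{\SCH}{\Sigma\mathrm{CH}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Pulling Back Index Pairs for a Class of Hybrid Systems}
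\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of the main results of Rivas and Kalies on the Conley index of hybrid systems with a trapping guard: suspension matches the isolated invariant sets of the system with those of a semiflow, and every hybrid index pair yields an index pair for that semiflow. The proof uses a discontinuous map from the suspension to the state space, which rounds each point of an attached interval to the nearer endpoint. Rounding turns trajectories of the semiflow into hybrid trajectories with pauses, and the axioms of an index pair are insensitive to pauses. The axioms can therefore be pulled back without treating flow and resets as separate cases.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Hybrid dynamical systems model processes in which continuous motion is interrupted by instantaneous events, such as the impact of a foot or the firing of a neuron~\cite{GST}. The state follows a local semiflow up to a guard set, jumps according to a reset map, and starts again. Several jumps may occur at one instant, and infinitely many may occur in finite time.

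For continuous systems, Conley theory studies an isolated invariant set through an index pair, which consists of a compact neighborhood and a set through which trajectories exit. The homology of the pair depends only on the invariant set and is stable under perturbation~\cite{Conley,Rybakowski,Salamon}. For a map, one can apply this theory to the suspension semiflow on the mapping torus. This idea appears in work of Floer~\cite{Floer}, and Weilandt~\cite{Weilandt} related the resulting index to index pairs of the map.

Kvalheim, Gustafson, and Koditschek~\cite{KGK} constructed a suspension semiflow for hybrid systems that satisfy the trapping guard condition. As in the temporal regularization of~\cite{JELS}, each jump is spread over an interval of time. Rivas and Kalies~\cite{RK} used this semiflow to define a hybrid Conley index, and computational methods were developed in~\cite{KRW}. The theory rests on two theorems. An invariant set is isolated exactly when its suspension is~\cite[Theorem~3.16]{RK}, and a hybrid index pair $(N,L)$ determines an index pair $(\tN,\tL)$ of the semiflow that is homotopy equivalent to the suspension of $(N,L)$~\cite[Theorem~4.7]{RK}. The proof of the second theorem splits the hybrid axioms into four local conditions on the flow and the reset. It then recovers each classical axiom separately, according to where a point lies in the suspension.

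We prove both theorems with the same hypotheses and conclusions (Theorems~\ref{thm:isolated} and~\ref{thm:pair}). The tool is a \emph{rounding map} $\rho$ from the suspension to the state space. It sends trajectories onto hybrid trajectories and preserves the order of time (Lemma~\ref{lem:rounding}), and it satisfies
\[
  \tN\setminus\tL=\rho\inv(N\setminus L)
\]
(Lemma~\ref{lem:difference}). Each classical axiom then follows directly from the corresponding hybrid axiom, and one lemma on isolation serves both theorems (Lemma~\ref{lem:isolation}). Besides standard facts about semiflows, we assume only the existence of the suspension semiflow~\cite{KGK}, which is also the starting point of~\cite{RK}.

The model for this argument is the classical pullback of index pairs along a continuous semiconjugacy~\cite{McCord}, although $\rho$ is not continuous and does not preserve time. The pair $(\tN,\tL)$ and a description of $\tN\setminus\tL$ in coordinates are due to Rivas and Kalies. We also keep three short topological arguments of theirs, which are credited and written out where they occur. Our contribution is the map $\rho$ and the transfer of the axioms along it.

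\subsection*{Organization}

Section~\ref{sec:preliminaries} fixes the definitions. Section~\ref{sec:suspension} introduces the rounding map and proves the theorem on isolated invariant sets, and Section~\ref{sec:index} proves the theorem on index pairs. Section~\ref{sec:examples} explains the choices in the definition of $\rho$ on a small system, and Section~\ref{sec:conclusion} compares the two proofs.

\section{Preliminaries}
\label{sec:preliminaries}

In this section, we recall the setting of~\cite{RK}. We write $\Rp=[0,\infty)$ and take homology with coefficients in a field $\F$.

\subsection{Classical Dynamical Systems}

Let $\Phi:\Rp\times Y\to Y$ be a continuous semiflow on a compact metric space. For $I=\Rp$ or $I=\R$, a \emph{trajectory} is a map $\gamma:I\to Y$ with $\gamma(t+s)=\Phi(s,\gamma(t))$ for $t\in I$ and $s\geq0$. If $I=\R$, the trajectory is \emph{full} and its image is a \emph{full orbit}.

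\begin{defn}
\label{defn:invariant}
For $B\subseteq Y$, let $\Inv(B,\Phi)$ be the union of the full orbits contained in $B$. A set $S$ is \emph{invariant} if it is a union of full orbits. It is \emph{isolated} if $S=\Inv(B,\Phi)\subseteq\Int B$ for some compact set $B$, called an \emph{isolating neighborhood}.
\end{defn}

\begin{defn}
\label{defn:pair}
Compact sets $Q\subseteq P\subseteq Y$ form an \emph{index pair} $(P,Q)$ for an isolated invariant set $S$ if:
\begin{enumerate}[(i)]
\item $S=\Inv(\cl(P\setminus Q),\Phi)\subseteq\Int(P\setminus Q)$;
\item $y\in Q$ and $\Phi([0,T],y)\subseteq P$ imply $\Phi([0,T],y)\subseteq Q$;
\item if $y\in P$ and the trajectory of $y$ leaves $P$, then $\Phi([0,T],y)\subseteq P$ and $\Phi(T,y)\in Q$ for some $T\geq0$.
\end{enumerate}
\end{defn}

An isolated invariant set $S$ is compact and has an index pair, and the pointed homotopy type of $P/Q$ depends only on $S$~\cite{Conley,Rybakowski}. The \emph{homological Conley index} is $CH_*(S)=H_*(P,Q)$. As usual, this group is identified with the reduced homology of $P/Q$, which is legitimate for all compact pairs in \v{C}ech homology and for good pairs in singular homology. The choice of theory plays no role below, since we obtain a homotopy equivalence of pairs.

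\subsection{Hybrid Dynamical Systems}

\begin{defn}
A \emph{hybrid dynamical system} $\cH=(X,\varphi,G,r)$ consists of a compact metric space $X$, a closed \emph{guard set} $G\subseteq X$, a continuous \emph{reset map} $r:G\to X$, and a continuous local semiflow $\varphi$ on $X\setminus G$. The domain of $\varphi$ is an open set $\{(t,x)\in\Rp\times(X\setminus G)\mid t<\sigma(x)\}$, where $\sigma(x)\in(0,\infty]$ is the \emph{impact time}.
\end{defn}

For $g\in G$, put $\sigma(g)=0$ and $\varphi(0,g)=g$. For $0<\sigma(x)<\infty$, put $\varphi(\sigma(x),x)=\lim_{t\to\sigma(x)^-}\varphi(t,x)$ when the limit exists.

\begin{defn}[\cite{KGK}]
The \emph{trapping guard condition} holds if $G$ has an open neighborhood $U$ on which $\sigma$ is finite and continuous, and $(x,s)\mapsto\varphi(s\sigma(x),x)$, $s\in[0,1]$, is a strong deformation retraction of $U$ onto $G$.
\end{defn}

We assume this condition throughout. If $0<\sigma(x)<\infty$, then $\varphi(t,x)$ cannot accumulate in $X\setminus G$ as $t\to\sigma(x)$, because the domain of $\varphi$ is open. It therefore enters $U$, so $\varphi(\sigma(x),x)$ exists and lies in $G$.

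It is convenient to let each reset advance the clock by one unit.

\begin{defn}
\label{defn:trajectory}
Let $I=\Rp$ or $I=\R$. A \emph{hybrid trajectory} is a map $\psi:\dom\psi\to X$, whose domain is obtained from $I$ by removing pairwise disjoint intervals $(a,a+1)\subseteq I$, called \emph{gaps}, such that:
\begin{enumerate}[(i)]
\item if $[a,b]\subseteq\dom\psi$, then $b-a\leq\sigma(\psi(a))$ and $\psi(b)=\varphi(b-a,\psi(a))$;
\item if $(a,a+1)$ is a gap, then $\psi(a)\in G$ and $\psi(a+1)=r(\psi(a))$.
\end{enumerate}
If $I=\R$, then $\psi$ is \emph{full} and its image is a \emph{full hybrid orbit}.
\end{defn}

A bounded interval meets only finitely many gaps. Since $\sigma=0$ on $G$, it follows that a gap begins at $a$ exactly when $\psi(a)\in G$. Each $x\in X$ has a unique hybrid trajectory $\psi_x$ with $I=\Rp$ and $\psi_x(0)=x$. It is continuous on its domain, and we write
\[
  \psi([0,T],x)=\psi_x([0,T]\cap\dom\psi_x).
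\]
Invariant sets, $\Inv(\cdot,\cH)$, and isolation are defined as in Definition~\ref{defn:invariant}, with full hybrid orbits and the topology of $X$.

\begin{rem}
In~\cite{GST,RK}, a hybrid trajectory is indexed by pairs $(t,n)$, where $t$ is the flow time and $n$ counts resets. The order-preserving substitution $(t,n)\mapsto t+n$ gives Definition~\ref{defn:trajectory}, and one recovers $n$ by counting gaps, with sign, from time zero. In particular, consecutive resets are allowed, as is Zeno behavior in either direction of time.
\end{rem}

\section{Hybrid Suspension Semiflow}
\label{sec:suspension}

In this section, we pass from $X$ to the suspension by filling gaps, and return to $X$ by rounding. We then compare the isolated invariant sets of the two systems.

\subsection{Construction of the Hybrid Suspension}

The \emph{hybrid suspension} is the quotient
\[
  \pi:X\sqcup(G\times[0,1])\to\Sigma X,\qquad (g,0)\sim g,\quad (g,1)\sim r(g).
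\]
We identify $X$ with the closed subspace $\pi(X)$. Every other point is $\pi(g,s)$ for a unique $(g,s)\in G\times(0,1)$. We call $\pi(\{g\}\times[0,1])$ the \emph{handle} of $g$, and define the suspension of $A\subseteq X$ by
\[
  \Sigma A=A\cup\pi((A\cap G)\times[0,1]).
\]

\begin{thm}[\cite{KGK}]
The space $\Sigma X$ is compact and metrizable, and it carries a unique continuous semiflow $\Phi$ such that, for $x\in X$, $(g,s)\in G\times[0,1]$, and $t\in\Rp$,
\begin{equation}
\label{eq:semiflow}
  \Phi(t,x)=\varphi(t,x)\ \text{ if }t\leq\sigma(x),
  \qquad
  \Phi(t,\pi(g,s))=\pi(g,s+t)\ \text{ if }t\leq1-s.
\end{equation}
\end{thm}

The \emph{filling} $\bar\psi:I\to\Sigma X$ of a hybrid trajectory extends $\psi$ over each gap $(a,a+1)$ by $\bar\psi(a+s)=\pi(\psi(a),s)$. Note that $\bar\psi\inv(X)=\dom\psi$. The next lemma is known~\cite{KGK,RK}, and we include its proof.

\begin{lem}
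\label{lem:filling}
\leavevmode
\begin{enumerate}[(i)]
\item For $x\in X$, we have $\Phi(\cdot,x)=\bar\psi_x$. The full trajectories of $\Phi$ are exactly the fillings of full hybrid trajectories.
\item The map $S\mapsto\Sigma S$ is a bijection from the invariant sets of $\cH$ to those of $\Phi$. Its inverse is intersection with $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By~\eqref{eq:semiflow}, a filling is a locally finite concatenation of trajectory segments of $\Phi$, so it is a trajectory. Conversely, let $\gamma$ be a full trajectory and let $E=\gamma\inv(X)$. Every point reaches $X$ within time one, so $E$ is unbounded below. For each $a\in E$, we have $\gamma(a+\cdot)=\bar\psi_{\gamma(a)}$. Thus $\gamma|_E$ satisfies Definition~\ref{defn:trajectory} on half-lines that exhaust $\R$, and $\gamma$ is its filling.

(ii) By (i), the full orbits of $\Phi$ are the sets $\Sigma O$, where $O$ is a full hybrid orbit. Moreover, $\Sigma O\cap X=O\cup r(O\cap G)=O$. The claim follows by taking unions.
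\end{proof}

\subsection{The Rounding Map}

\begin{defn}
The \emph{rounding map} $\rho:\Sigma X\to X$ is the identity on $X$ and is given on the handles by
\[
  \rho(\pi(g,s))=
  \begin{cases}
    g & \text{if } s<1/2,\\
    r(g) & \text{if } s\geq1/2.
  \end{cases}
\]
\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
  \draw[thick,->] (-2.5,0) -- (-1.2,0) node[below] {$\varphi$};
  \draw[thick] (-1.2,0) -- (0,0);
  \draw[thick,->] (2.4,0) -- (3.7,0) node[below] {$\varphi$};
  \draw[thick] (3.7,0) -- (4.9,0);
  \draw[very thick,blue] (0,0) arc (180:90:1.2);
  \draw[very thick,red] (1.2,1.2) arc (90:0:1.2);
  \fill[blue] (0,0) circle (2.5pt) node[below=2pt] {$g$};
  \fill[red] (2.4,0) circle (2.5pt) node[below=2pt] {$r(g)$};
  \fill[red] (1.2,1.2) circle (2.5pt) node[above=2pt] {$\pi(g,1/2)$};
\end{tikzpicture}
\caption{Rounding sends each point of a handle to the endpoint of the same color.}
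\label{fig:rounding}
\end{figure}

While a trajectory crosses a handle, its image under $\rho$ waits at $g$, jumps, and waits at $r(g)$ (Figure~\ref{fig:rounding}). The following lemma makes this precise.

\begin{lem}
\label{lem:rounding}
Let $y\in\Sigma X$ and $x=\rho(y)$. There is a nondecreasing, right-continuous surjection $\theta:\Rp\to\dom\psi_x$ such that $\rho(\Phi(t,y))=\psi_x(\theta(t))$ for all $t\geq0$. In particular,
\begin{equation}
\label{eq:segments}
  \rho(\Phi([0,T],y))=\psi([0,\theta(T)],x)\ \text{ for all }T\geq0,
  \qquad
  \lim_{t\to0^+}\rho(\Phi(t,y))=x.
\end{equation}
\end{lem}

\begin{proof}
Write $y=\Phi(s,z)$ with $z\in X$ and $s\geq0$. Let $\eta(t)$ be the point of $\dom\psi_z$ nearest to $t\in\Rp$, choosing the larger one in case of a tie. Then $\eta$ is a nondecreasing, right-continuous surjection onto $\dom\psi_z$, and Lemma~\ref{lem:filling}(i) gives $\rho(\Phi(t,z))=\psi_z(\eta(t))$. Hence $x=\psi_z(\eta(s))$ and $\psi_x=\psi_z(\eta(s)+\cdot)$, so we may take $\theta(t)=\eta(s+t)-\eta(s)$. Finally, \eqref{eq:segments} holds because $\theta([0,T])=[0,\theta(T)]\cap\dom\psi_x$ and $\theta(t)\to0$ as $t\to0^+$.
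\end{proof}

Although $\rho$ is discontinuous, the preimage of a closed set $A\subseteq X$ becomes compact once midpoints are added. Indeed,
\begin{equation}
\label{eq:hat}
  \widehat A:=\rho\inv(A)\cup\pi((A\cap G)\times\{1/2\})
\end{equation}
is the union of the compact sets $A$, $\pi((A\cap G)\times[0,1/2])$, and $\pi(r\inv(A)\times[1/2,1])$. This is the set $\widehat A$ of~\cite{RK}, and $\widehat A\cap X=A$. We also record that, for every $A\subseteq X$,
\begin{equation}
\label{eq:image}
  \rho(\Sigma A)=A\cup r(A\cap G).
\end{equation}

\subsection{Isolated Invariant Sets}

The next lemma shows that isolation pulls back along $\rho$. The passage to complements in its proof comes from~\cite[Lemma~3.15]{RK}.

\begin{lem}
\label{lem:isolation}
Let $D\subseteq X$ and suppose that $S=\Inv(\cl D,\cH)$ lies in $\Int_X D$. Then, in $\Sigma X$,
\[
  \Sigma S=\Inv(\cl\rho\inv(D),\Phi)\subseteq\Int\rho\inv(D).
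\]
\end{lem}

\begin{proof}
Let $F=X\setminus\Int_X D$. The compact set $\widehat F$ contains the complement of $\rho\inv(D)$. It misses $\Sigma S$ by~\eqref{eq:hat}, since $\rho(\Sigma S)=S$ and $S\cap F=\emptyset$. Thus the invariant set $\Sigma S$ lies in $\Int\rho\inv(D)$.

By Lemma~\ref{lem:filling}(ii), any invariant subset of $\cl\rho\inv(D)\subseteq\widehat{\cl D}$ has the form $\Sigma S'$ with $S'$ invariant. Intersecting with $X$ gives $S'\subseteq\cl D$, so $S'\subseteq S$.
\end{proof}

\begin{thm}
\label{thm:isolated}
An invariant set $S$ of $\cH$ is isolated if and only if $\Sigma S$ is isolated for $\Phi$. Hence suspension is a bijection between the isolated invariant sets of $\cH$ and those of $\Phi$.
\end{thm}

\begin{proof}
($\Rightarrow$) Apply Lemma~\ref{lem:isolation} to an isolating neighborhood $D$ of $S$.

($\Leftarrow$) We argue by compactness, as in~\cite{RK}. Let $B$ be an isolating neighborhood of $\Sigma S$. The set $C=\{x\in X\mid\Sigma\{x\}\not\subseteq\Int B\}$ is compact, being the image of $\pi\inv(\Sigma X\setminus\Int B)$ under the projection $X\sqcup(G\times[0,1])\to X$. The compact set $S=\Sigma S\cap X$ misses $C$, so it has a compact neighborhood $K$ in $X$ with $\Sigma K\subseteq B$. Then $\Sigma\Inv(K,\cH)$ is an invariant subset of $B$, and hence of $\Sigma S$. Intersecting with $X$ gives $\Inv(K,\cH)\subseteq S$, so $K$ isolates $S$.

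The last assertion now follows from Lemma~\ref{lem:filling}(ii).
\end{proof}

\section{The Conley Index for Hybrid Systems}
\label{sec:index}

In this section, we pull back the axioms of a hybrid index pair along $\rho$.

\subsection{Hybrid Index Pairs}

Let $S$ be an isolated invariant set of $\cH$. Theorem~\ref{thm:isolated} justifies the first of the following definitions.

\begin{defn}[\cite{RK}]
The \emph{suspension Conley index} of $S$ is $\SCH_*(S)=CH_*(\Sigma S)$.
\end{defn}

\begin{defn}[\cite{RK}]
\label{defn:hybridpair}
Compact sets $L\subseteq N\subseteq X$ form a \emph{hybrid index pair} $(N,L)$ for $S$ if:
\begin{enumerate}[(i)]
\item $S=\Inv(\cl(N\setminus L),\cH)\subseteq\Int_X(N\setminus L)$;
\item $x\in L$ and $\psi([0,T],x)\subseteq N$ imply $\psi([0,T],x)\subseteq L$;
\item if $x\in N$ and $\psi_x$ leaves $N$, then $\psi([0,T],x)\subseteq N$ and $\psi_x(T)\in L$ for some $T\in\dom\psi_x$.
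\end{enumerate}
\end{defn}

\subsection{Pullback of Hybrid Index Pairs}

For closed $A\subseteq X$, let $\tA=\Sigma A\cup\widehat A$, as in~\cite{RK}. This set is compact, and
\begin{equation}
\label{eq:tilde}
  \tA=\Sigma A\cup\rho\inv(A)=\Sigma A\cup\pi(r\inv(A)\times[1/2,1]).
\end{equation}
The following identity is \cite[Equation~(4.2)]{RK}, expressed in terms of $\rho$.

\begin{lem}
\label{lem:difference}
If $(N,L)$ is a hybrid index pair, then $\tN\setminus\tL=\rho\inv(N\setminus L)$.
\end{lem}

\begin{proof}
Put $D=N\setminus L$. Applied to a single reset, Definition~\ref{defn:hybridpair}(ii) and (iii) give $r(L\cap G)\cap D=\emptyset$ and $r(D\cap G)\subseteq N$. By~\eqref{eq:image},
\[
  \Sigma L\cap\rho\inv(D)=\emptyset
  \qquad\text{and}\qquad
  \Sigma D\subseteq\rho\inv(N).
\]
Since $\Sigma N=\Sigma L\cup\Sigma D$, the second relation gives $\tN=\Sigma L\cup\rho\inv(N)$. Removing $\tL=\Sigma L\cup\rho\inv(L)$ leaves $\rho\inv(D)\setminus\Sigma L$, which is $\rho\inv(D)$ by the first relation.
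\end{proof}

\begin{thm}
\label{thm:pair}
Let $(N,L)$ be a hybrid index pair for $S$. Then $(\tN,\tL)$ is an index pair for $\Sigma S$, and $(\Sigma N,\Sigma L)\hookrightarrow(\tN,\tL)$ is a homotopy equivalence of pairs. Consequently,
\[
  \SCH_*(S)\cong H_*(\Sigma N,\Sigma L).
\]
\end{thm}

\begin{proof}
Put $D=N\setminus L$, so that $\tN\setminus\tL=\rho\inv(D)$ by Lemma~\ref{lem:difference}. Condition~(i) of Definition~\ref{defn:pair} is then Lemma~\ref{lem:isolation}. In the next two steps, $x=\rho(y)$ and $\theta$ are as in Lemma~\ref{lem:rounding}.

\emph{Positive invariance.} Suppose that a trajectory segment in $\tN$ starts in $\tL$ and ends outside $\tL$. Restarting it at its last time in the closed set $\tL$, we obtain $y\in\tL$ and $T>0$ with $\rho(\Phi((0,T],y))\subseteq D$. By~\eqref{eq:segments}, $x\in\cl D\subseteq N$. Also $x\notin D$, because $y\in\tL$. Thus the hybrid segment $\psi([0,\theta(T)],x)=\rho(\Phi([0,T],y))$ starts in $L$, stays in $N$, and ends in $D$. This contradicts Definition~\ref{defn:hybridpair}(ii).

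\emph{Exit set.} Suppose that the trajectory of $y\in\tN$ leaves $\tN$. If $y\in\tL$, take $T=0$. Otherwise $x\in D$, and $\psi_x$ leaves $N$ because $\rho\inv(N)\subseteq\tN$. Since $\theta$ is onto, Definition~\ref{defn:hybridpair}(iii) provides $T\geq0$ with $\psi([0,\theta(T)],x)\subseteq N$ and $\psi_x(\theta(T))\in L$. By Lemma~\ref{lem:rounding},
\[
  \Phi([0,T],y)\subseteq\rho\inv(N)\subseteq\tN
  \qquad\text{and}\qquad
  \Phi(T,y)\in\rho\inv(L)\subseteq\tL.
\]

\emph{Homotopy equivalence.} We use the homotopy of~\cite{RK}. For $u\in[0,1]$, let $h_u$ fix $X$ and send $\pi(g,s)$ to $\pi(g,\min\{(1+u)s,1\})$. This respects the identifications, and it is jointly continuous because $\mathrm{id}_{[0,1]}\times\pi$ is a quotient map. Each $h_u$ moves points forward within their handles, so by~\eqref{eq:tilde} it maps $\Sigma A$ and $\tA$ into themselves for $A=N,L$. Moreover, $h_0=\mathrm{id}$, and $h_1(\tA)\subseteq\Sigma A$ because $h_1$ sends $\pi(r\inv(A)\times[1/2,1])$ into $A$. Hence $h_1$ is a homotopy inverse of the inclusion, and $\SCH_*(S)\cong H_*(\tN,\tL)\cong H_*(\Sigma N,\Sigma L)$.
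\end{proof}

\section{Examples}
\label{sec:examples}

In this section, we illustrate the two choices made in the definition of $\rho$. Let $X=G=\{p,q\}$ and $r(p)=r(q)=p$. The suspension consists of a circle, which is the handle of $p$, and an arc that runs from $q$ to $p$.

\subsection{An Attracting Point: Cutting the Handles}

The pair $(N,L)=(\{p\},\emptyset)$ is a hybrid index pair for $S=\{p\}$. If every open handle were sent to its initial point, the preimage of $N$ would be the circle $\Sigma S$. This is not a neighborhood of $\Sigma S$, since the arc accumulates at $p$. The set $\rho\inv(N)=\tN$ also contains the second half of the arc, and it is a neighborhood. Theorem~\ref{thm:pair} gives $\SCH_*(S)\cong H_*(S^1)$.

\subsection{A Transient Point: Breaking Ties}

The pair $(N,L)=(X,\{p\})$ is a hybrid index pair for $S=\emptyset$. Here $\rho\inv(N\setminus L)=\pi(\{q\}\times[0,1/2))$ is open in $\tN=\Sigma X$, as the complement of a compact exit set must be. Rounding midpoints backward would produce a closed arc instead. In the general proof, rounding them forward is what makes $\theta$ right-continuous.

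\section{Conclusion}
\label{sec:conclusion}

The two theorems on which the suspension Conley index rests follow from four short lemmas, in place of the twelve auxiliary statements used for them in~\cite{RK}. The main saving comes from Lemma~\ref{lem:rounding}, which transfers whole trajectory segments from an arbitrary point of the suspension. It removes the need for the local characterization of hybrid index pairs~\cite[Proposition~4.3]{RK} and for the case analyses that recover positive invariance and the exit property~\cite[Lemmas~4.5 and~4.6]{RK}. In addition, once $\tN\setminus\tL$ is recognized as a preimage, the isolation axiom and the preservation of isolation become the same statement, so the saturated open set of~\cite[Lemma~4.4]{RK} is not needed either. For applications of the index to continuation, fixed points, and periodic orbits, we refer to~\cite{RK}.

\end{document}
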